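\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\newtheorem*{theoA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\br}{\mathbf r}
\numberwithin{equation}{section}

\begin{document}

\title{On the shape and the size of consecutive gaps between primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p_n$ denote the $n$th prime and put $d_n=p_n-p_{n-1}$. The question of how freely neighbouring gaps can vary goes back to Erd\H{o}s and Tur\'an \cite{ET}. The expected answer, which follows from a uniform prime tuples conjecture (cf.\ \cite{Gal}), is that the vectors
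\begin{equation}
(d_{n+1},\dots,d_{n+\ell})/\log n
\end{equation}
are dense in $[0,\infty)^\ell$. This is an assertion about both the shape and the size of a block of consecutive primes.

Concerning the shape, Pintz \cite{Pin1} proved the conjecture of Erd\H{o}s, P\'olya and Tur\'an that a single linear form $\sum\alpha_id_{n+i}$ with coefficients of both signs changes sign infinitely often. Arbitrarily long monotone runs of gaps were found in \cite{BFT}, and many limit points of (1.1) in \cite{HM} and \cite{BFM}. These works do not allow an arbitrary shape to be named in advance. The Maynard--Tao sieve \cite{May} finds primes in a given tuple, but does not say how they are spread over it.

Concerning the size, Erd\H{o}s \cite{Erd} conjectured in 1955 that every $\beta\ge0$ is a limit point of $d_n/\log n$. This was shown for a proportion $1/8$ of all $\beta$ in \cite{BFM}, $1/4$ in \cite{Pin3} and $1/3$ in \cite{Mer}; an improvement to $25/74$ is reported in \cite{Lau}. Lau \cite{Lau} recently deduced the full conjecture from that of Elliott and Halberstam.

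Three further problems turn out to be tied to this one.
\begin{itemize}
\item A \emph{Polignac number} is a value taken by $d_n$ infinitely often. These numbers have positive lower density \cite{Pin2}, but it is not known that they include almost all even numbers.
\item A \emph{Goldbach number} is a sum of two odd primes. For the gaps between Goldbach numbers up to $N$, even the Riemann Hypothesis has yielded only $O(\log^2N)$ (see \cite{MV}).
\item It is not known whether the primes contain the sum of two infinite sets. This follows from the prime tuples conjecture \cite{Gra}, and Tao and Ziegler \cite{TZ} found infinite sequences with $b_i+c_j$ prime for $i<j$.
\end{itemize}

We prove two unconditional results. The first is that \emph{every} shape is approximated by long blocks of consecutive primes, and with positive upper density. The second is that at least two of the following three assertions hold: Erd\H{o}s's conjecture, Polignac's conjecture for almost all even numbers, and the bound $O(\log N)$ for gaps between Goldbach numbers. The existence of an infinite sumset may be substituted for Polignac's conjecture here.

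\section{The results, some remarks and stronger forms}

\begin{theorem}\label{th1}
Let $F$ be continuous and non-decreasing on $[0,1]$ with $F(0)=0$ and $F(1)=1$, and let $\varepsilon>0$. For every sufficiently large $\ell$, the set of $m$ with
\begin{equation}\label{shape}
\left|\frac{p_{m+i}-p_m}{p_{m+\ell}-p_m}-F\Big(\frac i\ell\Big)\right|<\varepsilon\qquad(0\le i\le\ell)
\end{equation}
has positive upper density.
\end{theorem}

Taking $F$ piecewise linear and $k\ell$ in place of $\ell$, we solve the Erd\H{o}s--P\'olya--Tur\'an problem for arbitrary systems of inequalities, provided the indices advance in long steps.

\begin{coro}
Let finitely many real linear forms in $k$ variables be given, and let $\ell$ be sufficiently large. The forms are simultaneously positive at
\[
(p_{m+\ell}-p_m,\ p_{m+2\ell}-p_{m+\ell},\ \dots,\ p_{m+k\ell}-p_{m+(k-1)\ell})
\]
for a set of $m$ of positive upper density if and only if they are simultaneously positive at some point of $(0,\infty)^k$. In particular, these $k$ differences occur in all $k!$ orders.
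\end{coro}

What we actually prove is the following more precise statement.

\begin{theorem}\label{th2}
Let $I_0,\dots,I_k$ be disjoint subintervals of $(0,1]$ of positive length, and let $0<\theta<1$. There is an integer $K$ such that the following holds for any fixed reals $h_1,\dots,h_K$ with $h_1\ge K$ and $h_{j+1}\ge Kh_j$.

For all large $x$ there are $\gg x$ integers $n\in(x,2x]$ for which one can find $j\le K$ and an interval $(y,y+W]\subset(n,n+\log x]$ such that each of the intervals $y+WI_i$ contains between $(1-\theta)h_j$ and $(1+\theta)h_j$ primes, and $(y,y+W]$ contains no other primes.
\end{theorem}

\begin{remark}
Two short intervals at the ends of $(0,1]$ give a gap exceeding any fixed number of its neighbours by any fixed factor. So the case $k=1$ already contains Theorems 1 and 2 of \cite{Pin1}.
\end{remark}

To deduce Theorem \ref{th1}, take $k$ large and $\theta=1/(4k+4)$. Choose $I_0<\dots<I_k$ with $I_\nu$ within $1/k$ of $F(\nu/k)$. If Theorem \ref{th1} fails for infinitely many $\ell$, we can take $h_j=\ell_j/k\ge4$, where it fails for every $\ell_j$.

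Consider an interval given by Theorem \ref{th2}, write $h=h_j$ and $\ell=\ell_j$, and let $p_m$ be its $\lceil h/2\rceil$th prime. The first $\nu$ of the intervals $y+WI_i$ contain $\nu h$ primes, up to an error of at most $h/4$. Hence $p_m\in y+WI_0$ and $p_{m+\ell}\in y+WI_k$, while $p_{m+i}\in y+W(I_\nu\cup I_{\nu+1})$ for $i<\ell$ and $\nu=\lfloor i/h\rfloor$. This gives \eqref{shape} if $k$ is large. Each $m$ comes from $O(\log x)$ integers $n$, so we obtain $\gg\pi(3x)$ indices $m\le\pi(3x)$. But they lie in a union of $K$ sets of density zero, a contradiction.

\medskip
We turn to the size of the gaps, and consider the following assertions.
\begin{itemize}
\item[(E)] For every $\ell$, all real $\alpha_i$ and all $\beta_i\ge0$, the number $\sum_{i\le\ell}\alpha_i\beta_i$ is a limit point of $\sum_{i\le\ell}\alpha_id_{n+i}/\log n$.
\item[(G)] The gaps between consecutive Goldbach numbers up to $N$ are $O(\log N)$.
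\item[(P)] For some $c>0$, every interval of length $X\ge1$ contains only $O(X^{1-c})$ positive even integers that are not Polignac numbers.
\item[(S)] There are infinite sets $\mathcal B,\mathcal C\subset\mathbb N$ such that $\mathcal B+\mathcal C$ consists of primes.
\end{itemize}
For $\ell=1$, (E) is Erd\H{o}s's conjecture. For coefficients of both signs it says that the normalized forms of Erd\H{o}s, P\'olya and Tur\'an are dense in $\mathbb R$.

\begin{theorem}\label{th3}
At least two of {\rm(E)}, {\rm(G)}, {\rm(P)} are true. At least two of {\rm(E)}, {\rm(G)}, {\rm(S)} are true.
\end{theorem}

The main part of this holds with (E) and (G) sharpened as follows.
\begin{itemize}
\item[(E$^*$)] For all $\ell,B\ge1$ there is a $T$ such that, for all large integers $x$ and all $v\in[0,B\log x]$, some $m$ with $x/2<p_m<3x$ satisfies
\begin{equation}\label{sharp}
|d_m-v|\le T,\qquad d_{m\pm i}\le T\quad(1\le i\le\ell).
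\end{equation}
\item[(G$^*$)] The gaps between consecutive Goldbach numbers are bounded.
\end{itemize}

\begin{theorem}\label{th4}
Either {\rm(E$^*$)} and {\rm(G$^*$)} are both true, or {\rm(P)} and {\rm(S)} are both true.
\end{theorem}

\begin{remark}
The closest earlier result is due to Benatar \cite{Ben}. Assuming a level of distribution greater than $1/2$, he showed that either (G$^*$) holds or almost all even numbers, with a power saving, are Polignac numbers. An earlier alternative between twin primes and a near-Goldbach statement \cite{Pol2} assumes the generalized Elliott--Halberstam conjecture. Theorem \ref{th4} removes Benatar's hypothesis and brings in Erd\H{o}s's conjecture and the sumset problem.
\end{remark}

\begin{remark}
All six assertions are surely true, but we do not prove any particular one of them. Nor do we obtain the Corollary for $\ell=1$. The threshold for $\ell$ in Theorem \ref{th1} is ineffective, although $K$ in Theorem \ref{th2} is effective.
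\end{remark}

The theorems rest on two sieve propositions, which are proved together in Section \ref{sec5}. From now on $x$ is a large integer.

\section{Proof of Theorem \ref{th2}}

For $I\subset(0,1]$, let $X(I)$ be the number of primes $n+u$ with $u/\log x\in I$.

\begin{proposition}\label{pr1}
Let $\mu\ge0$ be a step function on $(0,1]$, and put $\mu(I)=\int_I\mu$. There are probability measures $\PP$ on the integers $n\in(x,2x]$ with $\sum_n\PP(n)^2\ll_\mu1/x$ such that, for any fixed finite union of intervals $I\subset(0,1]$ and all large $x$,
\begin{equation}\label{mom}
|\EE X(I)-\mu(I)|\le0.01,\qquad \EE\, X(I)(X(I)-1)\le4\mu(I)^2+0.01 .
\end{equation}
\end{proposition}

Because of the factor $4$, this does not show that $X(I)$ is close to $\mu(I)$. We therefore repeat the desired pattern on $K$ nested scales. The total variance is bounded, so on one scale almost none of it is used.

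Let $\mathcal G\subset[1/2,50]$ be a finite set within $\theta/4$ of every point of $[1/2,50]$. Let $K$ be large in terms of $k$ and $\theta$, and put $h_{K+1}=Kh_K$. We define intervals called \emph{cells}, each with an order $j$ and a mass of at least $h_j/50$. The only cell of order $K+1$ is $(0,1]$, with mass $h_{K+1}$. A \emph{group} of order $j$ and type $s\in\mathcal G$ is an interval $(y,y+W]$ together with the $k+1$ cells $y+WI_i$ of order $j$, each of mass $h_j/s$.

Inside each cell of order $j+1$ and mass $\lambda$ we place disjoint groups of order $j$, so that for every $s$ the groups of type $s$ have total mass between $\lambda/(4|\mathcal G|)$ and $\lambda/(2|\mathcal G|)$. This is possible since $h_{j+1}\ge Kh_j$. The rest of the mass $\lambda$ goes to one further cell of order $j$, inside the same cell and disjoint from the groups.

Let $\mu$ spread the mass of each cell of order $1$ uniformly over that cell, and vanish elsewhere. Then every cell $C$ has mass $\mu(C)\ge10$. Put $Z=\{\mu>0\}$.

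Choose $n$ according to Proposition \ref{pr1} and, independently, a point $t\in Z$ with density proportional to $\mu$. Let $C_j$ be the cell of order $j$ containing $t$, and put
\[
\xi_j=X(C_j\cap Z)/\mu(C_j).
\]
By \eqref{mom} we have $\EE\xi_j\ge0.9$ and $\EE\xi_j^2\le5$. Given $n$ and $C_{j+1}$, the mean of $\xi_j$ is $\xi_{j+1}$. Therefore
\[
\sum_{j=1}^K\EE(\xi_j-\xi_{j+1})^2=\EE\xi_1^2-\EE\xi_{K+1}^2\le5 ,
\]
and we may fix $j\le K$ with $\EE(\xi_j-\xi_{j+1})^2\le5/K$.

By Cauchy's inequality, $\xi_{j+1}\ge1/2$ with probability at least $0.4^2/5=0.032$. We now discard three events, each estimated by Markov's inequality. The event $\xi_{j+1}>50$ has probability at most $0.002$. The event $X((0,1]\setminus Z)>0$ has probability at most $0.01$. Finally, for large $K$ the inequality
\begin{equation}\label{flat}
\EE\big((\xi_j-\xi_{j+1})^2\bigm|n,C_{j+1}\big)<\frac{(\theta/4)^2}{4|\mathcal G|(k+1)}
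\end{equation}
fails with probability at most $0.01$. The remaining pairs $(n,C_{j+1})$ have probability at least $0.01$. Since $\sum\PP(n)^2\ll1/x$, they involve $\gg x$ integers $n$.

Fix such a pair, and choose $s\in\mathcal G$ with $|\xi_{j+1}-s|\le\theta/4$. If every group of order $j$ and type $s$ in $C_{j+1}$ had a cell on which $|\xi_j-\xi_{j+1}|>\theta/4$, then \eqref{flat} would fail. So there is a group in which $|\xi_j-s|\le\theta/2\le\theta s$ on all $k+1$ cells. These cells have mass $h_j/s$, and $X((0,1]\setminus Z)=0$. Hence the image of this group under $t\mapsto n+t\log x$ is the required interval. \hfill$\blacksquare$

\section{Proof of Theorems \ref{th3} and \ref{th4}}

For $B\ge1$ let $\cF$ be the set of the linear forms
\begin{equation}\label{forms}
n+u,\qquad 3x-n+u\qquad(u\in\mathbb Z,\ |u|\le B\log x).
\end{equation}

\begin{proposition}\label{pr2}
There is an absolute constant $\eta>0$ such that for all $\ell,B\ge1$ there are integers $2\le k_1\le k_2\le\cdots$ with the following property. Let $\cL\subset\cF$ be a disjoint union of blocks $\cL_1,\dots,\cL_s$ with $|\cL_i|\ge k_i$. Let $Q$ be squarefree and divisible by all primes $p\le|\cL|$, and let $(L(a),Q)=1$ for all $L\in\cL$.

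If $x\ge x_0(\ell,B,|\cL|,Q)$, there is a probability measure on the $n\in(x,2x]$ with $n\equiv a\pmod Q$ under which each of the events
\begin{equation}\label{event}
\#\{L\in\cL_i:L(n)\text{ prime}\}>\ell,\quad\text{and no $L(n)$ with $L\in\cF\setminus\cL$ is prime}
\end{equation}
has probability at least $1/4+\eta$.
\end{proposition}

The failure of (E$^*$) or (G$^*$) allows us to double this probability. As usual, a set is admissible if it misses a residue class modulo every prime.

\begin{lemma}\label{half}
Suppose that {\rm(E$^*$)} or {\rm(G$^*$)} is false. Then there are integers $2\le k'_1\le k'_2\le\cdots$ with the following property. Let $\cH$ be a finite admissible set, partitioned into blocks $\cH_i$ with $|\cH_i|\ge k'_i$. Let $Q$ be squarefree, with $(a+h,Q)=1$ for all $h\in\cH$.

For any $x_0$ there is a random integer $b>x_0$ with $b\equiv a\pmod Q$ such that, for each $i$, the following has probability at least $1/2+2\eta$: the set $b+\cH_i$ contains a prime, and all primes in $[b+\min\cH,\,b+\max\cH]$ belong to $b+\cH$.
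\end{lemma}

\begin{proof}
By admissibility we may enlarge $Q$ and refine $a$ so that all primes $p\le2|\cH|$ divide $Q$. Let $W$ be the diameter of $\cH$.

If (E$^*$) fails for $\ell$ and $B$, choose a large $x$ and $v\in[0,B\log x]$ for which \eqref{sharp} has no solution with $T=2W+Q$. Put $n'=n+v'$, where $v'$ is the multiple of $Q$ in $(v+W,v+W+Q]$.

If instead (G$^*$) fails, choose a large $N\equiv2a\pmod Q$ such that $N+\cH+\cH$ contains no Goldbach number. Put $\ell=B=1$, $x=\lfloor N/3\rfloor$ and $n'=N-n$.

In either case apply Proposition \ref{pr2}, with $\ell$ and $B+1$, to the blocks $n+\cH_1,\ n'+\cH_1,\ n+\cH_2,\dots$, taking $k'_i=k_{2i}$. Suppose that no form of $\cF\setminus\cL$ is prime at $n$. Then $n+\cH$ and $n'+\cH$ cannot both contain more than $\ell$ primes. Indeed, in the first case the least prime $p_m$ of $n'+\cH$ would satisfy \eqref{sharp}, and in the second $N+\cH+\cH$ would contain a Goldbach number.

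Let $b=n'$ if $n'+\cH$ contains more than $\ell$ primes, and $b=n$ otherwise. The events \eqref{event} for $n+\cH_i$ and $n'+\cH_i$ are disjoint. We have $b=n$ on the first and $b=n'$ on the second, and the lemma follows.
\end{proof}

To prove Theorem \ref{th4}, we deduce (P) and (S) from the conclusion of Lemma \ref{half}.

\medskip\noindent\emph{Deduction of {\rm(P)}.}
Put $t=k'_2$. Let $\mathcal D$ be a set of positive even non-Polignac numbers, lying in an interval of length $X$ and in one class modulo $\prod_{p\le2t}p$. It suffices to show that $\binom{|\mathcal D|}t<tX^{t-1}$, since then $|\mathcal D|\ll X^{1-1/t}$.

Up to translation, $\mathcal D$ has at most $X^{t-1}$ subsets of size $t$. So if the inequality fails, some $t$-element set $\mathcal A$ with least element $0$ has $t$ translates inside $\mathcal D$. That is, $\mathcal A+\mathcal A'\subset\mathcal D$ for some $\mathcal A'\subset\mathcal D$ with $|\mathcal A'|=t$.

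Put $\cH_1=-\mathcal A$ and $\cH_2=\mathcal A'$. Their union consists of $2t$ even numbers and meets at most two classes modulo each $p\le2t$, so it is admissible. The two events of Lemma \ref{half} (with $Q=1$) must intersect. On their intersection, the largest prime of $b+\cH_1$ and the least prime of $b+\cH_2$ are consecutive, and their difference lies in $\mathcal D$. As $b$ can be arbitrarily large, $\mathcal D$ contains a Polignac number, a contradiction.

\medskip\noindent\emph{Deduction of {\rm(S)}.}
We use infinitely many blocks, as in \cite{TZ}. The role of the probability $1/2$ is analogous to that of the density $1/2$ in \cite{DGJ}.

We construct finite sets $H_1<H_2<\cdots$ of positive integers, integers $1=K_0<K_1<\cdots$, and a class $a_p$ modulo each prime $p$. Write $H_{<j}=\bigcup_{i<j}H_i$, and suppose that $|H_{<j}|<K_{j-1}$. Put $N_j=\sum_{i\le j}2^{|H_{<i}|}$, choose an integer $t_j\ge\max(k'_{N_j},K_{j-1})$, and let
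\[
K_j=1+|H_{<j}|+2^{|H_{<j}|}t_j .
\]
For $K_{j-1}<p\le K_j$ choose $a_p$ with $p\nmid2a_p+1$ and $p\nmid a_p+h+1$ for all $h\in H_{<j}$. This excludes at most $|H_{<j}|+1<p$ classes.

Let $R_j$ be the set of positive integers congruent to $a_p$ modulo every $p\le K_j$. The \emph{$j$-type} of $b\in R_j$ is the set $\{h\in H_{<j}:b+h+1\text{ is prime}\}$. Call a $j$-type \emph{recurrent} if it belongs to infinitely many $b\in R_j$. For each recurrent $j$-type take a block of $t_j$ large elements of $R_j$ of that type, and let $H_j$ be the union of these blocks. Then $|H_{<j+1}|<K_j$, and the construction continues.

For $p\le K_J$ and $h\in H_{<J+1}$ we have $p\nmid a_p+h+1$. Larger primes exceed $|H_{<J+1}|$. So Lemma \ref{half} applies to $\cH=H_{<J+1}+1$ and gives a random $b\in R_J$. Put
\[
\sigma=\{h\in H_{<J+1}:b+h+1\text{ is prime}\}.
\]
If $x_0$ is large, then $\sigma\cap H_{<j}$ is a recurrent $j$-type for every $j\le J$. Let $J\to\infty$ along a subsequence on which the law of $\sigma$ converges weakly. We obtain a random set $\sigma\subset\bigcup_jH_j$ which meets each block with probability at least $1/2+2\eta$, and for which all the sets $\sigma\cap H_{<j}$ are almost surely recurrent.

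Let $\sigma'$ be an independent copy of $\sigma$. Let $E_j$ be the event that $\sigma\cap H_j$ contains an element $b_j$ of $j$-type $\sigma'\cap H_{<j}$. Let $E'_j$ be the event that $\sigma'\cap H_j$ contains an element $c_j$ of $j$-type $\sigma\cap H_{<j}$. By independence each has probability at least $1/2+2\eta$, so $\PP(E_j\cap E'_j)\ge4\eta$. Hence some pair $(\sigma,\sigma')$ lies in $E_j\cap E'_j$ for all $j$ in an infinite set $\mathcal J$.

For $i<j$ in $\mathcal J$ we have $c_i\in\sigma'\cap H_{<j}$ and $b_i\in\sigma\cap H_{<j}$. Thus $b_j+c_i+1$ and $c_j+b_i+1$ are both prime. Split $\mathcal J$ into two infinite parts $\mathcal J_1,\mathcal J_2$, and take $\mathcal B=\{b_j:j\in\mathcal J_1\}$ and $\mathcal C=\{c_j+1:j\in\mathcal J_2\}$. This proves (S), and with it Theorem \ref{th4}.

\medskip\noindent\emph{Deduction of Theorem \ref{th3}.}
Any number $\sum\alpha_i\beta_i$ as in (E) equals $\alpha_j\beta$ for some $j$ and some $\beta\ge0$. It is a limit point if, for some $T$, \eqref{sharp} is solvable with $v=\beta\log x$ for arbitrarily large $x$: take $n=m-j$. So (E$^*$) implies (E), and clearly (G$^*$) implies (G). In view of Theorem \ref{th4}, it remains to prove (G) when (E) is false.

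In that case there are $\ell$ and $\beta$ such that, for every $T$ and \emph{all} large $x$, \eqref{sharp} has no solution with $v=\beta\log x$. Use Proposition \ref{pr2} with $B=\beta+1$. Put $t=k_4$, $Q=\prod_{p\le4t}p$, $a=1$ and $\cH=\{Q,2Q,\dots,tQ\}$. Given a large multiple $N$ of $Q$, let $x=\lfloor N/3\rfloor$, and let $v'$ be the multiple of $Q$ with $tQ<v'-\beta\log x\le tQ+Q$. Consider the blocks
\[
n+\cH,\qquad n+v'+\cH,\qquad N-n-v'+\cH,\qquad N-n+\cH .
\]
Two of the four events \eqref{event} occur together. They cannot be the first two or the last two, since we would then get a solution of \eqref{sharp}. Hence there is a Goldbach number within $v'+2tQ$ of $N$, which proves (G). \hfill$\blacksquare$

\section{Proof of Propositions \ref{pr1} and \ref{pr2}}\label{sec5}

Our weights raise the density of primes as those of Maynard \cite{May} and Tao do. They lower it by the device introduced in \cite{OAI}; the two effects were also combined in \cite{Lau}. The use of upper bounds for prime pairs under such weights comes from \cite{Pol2}, \cite{BFM} and \cite{Pin3}. Merikoski \cite{Mer} first brought the constant in this bound below $4$, by Chen's sieve. We obtain a constant below $4$ from a theorem of Zhang's type instead. Put
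\[
\Delta(q,b)=\pi(2x;q,b)-\pi(x;q,b)-\frac{\pi(2x)-\pi(x)}{\varphi(q)} .
\]
The following is Theorem 1.1 of \cite{Pol1}, after partial summation.

\begin{theoA}[Polymath]
There is an absolute $\delta\in(0,1/10)$ such that, for every $A$,
\[
\sum_{q\le x^{0.52}}|\Delta(q,b)|\ll_Ax(\log x)^{-A},
\]
where $q$ runs over squarefree $x^\delta$-smooth numbers. The bound is uniform in the integer $b$, provided $b$ has no prime factor $p\le x^\delta$.
\end{theoA}

We also use the Bombieri--Vinogradov theorem, the fundamental lemma of sieve theory and the linear sieve, for which see \cite{FI}.

Fix $B$, $Q$ and $a$, and put
\[
z=e^{\sqrt{\log x}},\quad V=\prod_{p\le z}\Big(1-\frac1p\Big),\quad U=V\log x,\quad\varrho=\frac{\pi(2x)-\pi(x)}{xV}.
\]
Thus $U\asymp\log x/\log z\to\infty$ and $\varrho\sim1/U$. Call an integer \emph{rough} if it has no prime factor $p\le z$. In this section $d$ and $r$ denote squarefree rough numbers, $t(r)=\log r/\log x$, and $n$ runs over $(x,2x]$.

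For $S\subset\cF$, let $R_S(n)=1$ if $n\equiv a\pmod Q$ and $L(n)$ is rough for all $L\in S$, and let $R_S(n)=0$ otherwise. Let $D(S)$ be the mean of $R_S$ over a period. All sets $S$ below have bounded size, and all estimates are uniform in them. Note that either $D(S)=0$ or $D(S)\gg(\log x)^{-|S|}$.

A \emph{divisor sum on $S$ of level $\alpha$} is a function
\[
f(n)=\sum_{d_L\mid L(n)\ (L\in S)}c(\mathbf d),
\]
where $c(\mathbf d)$ is supported on $\prod d_L\le x^\alpha$ and $c(\mathbf d)\ll(2^{\omega(\prod d_L)}\log x)^{O(1)}$. Put $Mf=\sum c(\mathbf d)/\prod d_L$. This is the expectation of $f$ in the model in which the events $p\mid L(n)$, for $p>z$ and $L\in S$, are independent and have probability $1/p$.

\begin{lemma}\label{model}
Let $A$ and $\alpha<1$ be fixed, and let $f$ be a divisor sum on $S$ of level $\alpha$. Then
\[
\sum_nR_S(n)f(n)=xD(S)Mf+O(x(\log x)^{-A}).
\]
Suppose further that $f$ does not involve the form $L_0\in S$. Suppose also that $\alpha<1/2$, or that $\alpha<0.52$ and all $d_L$ are $x^\delta$-smooth. Then
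\[
\sum_{L_0(n)\ \mathrm{prime}}R_S(n)f(n)=\varrho xD(S)Mf+O(x(\log x)^{-A}).
\]
\end{lemma}

\begin{proof}
We may assume $D(S)>0$. The product $\Pi$ of the pairwise resultants of the forms in $S$ satisfies $0<|\Pi|\le x^{O(1)}$. The tuples $\mathbf d$ not coprime to $\Pi$ contribute $\ll x(\log x)^{O(1)}/z$ to either side. Any other tuples that are not pairwise coprime contribute nothing on the left, and at most the same amount on the right. Each remaining tuple confines $n$ to one class modulo $q=\prod d_L$.

The condition $R_S(n)=1$ removes $O(1)$ classes modulo each $p\le z$. We detect it by the fundamental lemma with level $x^\epsilon$, for a small fixed $\epsilon$. The relative error is $O(e^{-\epsilon\sqrt{\log x}})$, and the first formula follows.

In the second sum, $L_0(n)$ lies in a reduced class modulo $q$. We may let it range over $(x,2x]$, at a cost of $O(\log x)$ per tuple. The main term for a tuple is $\varrho xD(S)/\varphi(q)$, and $q/\varphi(q)=1+O(z^{-1}\log x)$. The remainders total
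\[
\ll(\log x)^{O(1)}\sum_{e\le x^{\alpha+\epsilon}}C^{\omega(e)}\max_b|\Delta(e,b)| .
\]
Here $e$ is squarefree, and $b$ lies modulo each $p\mid e$ in a set of at most $C=O(1)$ reduced classes which does not depend on $e$.

By Cauchy's inequality and the bound $\Delta(e,b)\ll x/\varphi(e)$, it suffices to save an arbitrary power of $\log x$ in the same sum with $C^{-\omega(e)}$ in place of $C^{\omega(e)}$. For $\alpha<1/2$ this follows from the Bombieri--Vinogradov theorem. In the smooth case it follows on averaging Theorem A over all choices of one permitted class for each prime.
\end{proof}

The next lemma is a one-variable form of Gallagher's average \cite{Gal}.

\begin{lemma}\label{gal}
Let $D(S)>0$, let $I\subset[-B,B]$ be a fixed interval, and let $L_u$ run over one of the two families \eqref{forms}. Then
\[
\sum_{u/\log x\in I,\ L_u\notin S}\frac{D(S\cup\{L_u\})}{D(S)}=(|I|+o(1))U .
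\]
\end{lemma}

\begin{proof}
The summand is $V\prod_{p\le z}\sigma_p(u)$, where $\sigma_p$ has period $p$ and mean $1$, and $0\le\sigma_p\le(1-1/p)^{-1}$. Put $w=\frac12\log\log x$. The product over $p\le w$ is $O(\log w)$, has mean $1$, and has period $(\log x)^{1/2+o(1)}$.

Let $\Pi_u$ be the product of the resultants of $L_u$ with the forms of $S$. For $p>w$ we have $\sigma_p(u)=(1-1/p)^{-1}$ if $p\mid\Pi_u$, and $\sigma_p(u)=1+O(p^{-2})$ otherwise. Only $o(\log x)$ primes $p>\log x$ divide $\Pi_u$. So the product over $p>w$ is $(1+o(1))E(u)$, where
\[
E(u)=\prod_{p\mid\Pi_u,\ w<p\le\log x}\Big(1-\frac1p\Big)^{-1}\ll\frac w{\log w}.
\]
Now $0\le E(u)-1\le E(u)\sum1/p$, the sum being over the same primes. This sum has mean $\ll\sum_{p>w}p^{-2}\ll1/(w\log w)$. Hence $E(u)-1$ has mean $O((\log w)^{-2})$, which suffices.
\end{proof}

\begin{lemma}\label{maj}
There are absolute constants $0<\tau<\min(\delta,0.001)$ and $\eta_0>0$ such that the following holds for large $x$. There is a function $\nu(m)=\sum_{d\mid m}(c_1(d)+c_2(d))\ge0$ with $\nu(p)\ge1$ for primes $p>\sqrt x$ and $U\,M\nu\le4-\eta_0$. Here $|c_i(d)|\le1$, $c_1$ is supported on $x^\delta$-smooth $d\le x^{0.51}$, and $c_2$ on $d\le x^{1/2-9\tau}$.
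\end{lemma}

\begin{proof}
Put $\alpha=1/2-9\tau$. Let $s(m,y)=1$ if $m$ has no prime factor in $(z,y)$, and $s(m,y)=0$ otherwise. Buchstab's identity reads
\[
s(m,x^{\alpha/3})=s(m,x^\delta)-\sum_{x^\delta\le p<x^{\alpha/3},\ p\mid m}s(m,p).
\]
Replace the first term on the right by its upper linear sieve of level $x^{0.51}$, and each $s(m,p)$ by its lower linear sieve of level $x^\alpha/p$. This defines $\nu(m)\ge s(m,x^{\alpha/3})$.

Let $f^+$ and $f^-$ be the upper and lower functions of the linear sieve. Then $3f^+(3)=2e^\gamma$ and $(sf^+(s))'=f^-(s-1)$ for $s>3$. By Mertens' theorem,
\begin{align*}
U\,M\nu&\le e^{-\gamma}\Big(\frac1\delta f^+\Big(\frac{0.51}\delta\Big)-\int_\delta^{\alpha/3}f^-\Big(\frac\alpha t-1\Big)\frac{dt}{t^2}\Big)+o(1)\\
&=\frac2\alpha-\frac{e^{-\gamma}}\delta\Big(f^+\Big(\frac\alpha\delta\Big)-f^+\Big(\frac{0.51}\delta\Big)\Big)+o(1).
\end{align*}
Since $f^+$ is strictly decreasing, the main term is less than $4$ when $\tau$ is small.
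\end{proof}

\noindent\emph{The weights.} We work with Selberg's orthogonal functions
\[
\psi_r(m)=\prod_{p\mid r}\frac{1-p\,1_{p\mid m}}{p-1}.
\]
They satisfy $M(\psi_r\psi_{r'})=1_{r=r'}/\varphi(r)$, and $\psi_r(m)=1/\varphi(r)$ if $(m,r)=1$.

A \emph{profile} is a smooth function $g\ge0$ with compact support in $(0,\tau)$ and $\int g=1$. Its \emph{cost} is $c(g)=\int tg(t)^2\,dt$. The cost can be made arbitrarily small, by smoothing the function $1/(Jt)$ on $[\tau e^{-J},\tau]$ with $J$ large.

Let $y(r)$ be proportional to $g(t(r))$ and normalized by $\sum y(r)/\varphi(r)=1$. The fundamental lemma gives $\sum h(t(r))/\varphi(r)=(\int h+o(1))U$ for continuous $h$ of compact support in $(0,1)$. Therefore
\begin{equation}\label{ysum}
\sum_r\frac{y(r)^2}{\varphi(r)}\sim\frac1U\int g^2,\qquad\sum_r\frac{y(r)^2t(r)}{\varphi(r)}\sim\frac{c(g)}U .
\end{equation}

Let $\cL\subset\cF$ have fixed size, with $D(\cL)>0$. Give each $L\in\cF$ a real amplitude $\kappa_L$ and a profile $g_L$, with associated function $y_L$, as follows. For $L\in\cL$, the profile is fixed and $\kappa_L=\sqrt{\lambda_LU}$ with a fixed $\lambda_L>0$. All other forms share one fixed profile $g$ and satisfy $|\kappa_L|\le\kappa$, with $\kappa$ fixed.

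Fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,3\tau]$ and $\chi=0$ on $[4\tau,\infty)$. For $\br=(r_L)_{L\in\cF}$ put $S(\br)=\{L:r_L>1\}$ and $t(\br)=\sum t(r_L)$. Define
\begin{equation}\label{Phi}
\Phi(n)=\sum_{\br}\chi(t(\br))R_{S(\br)}(n)\prod_{L\in S(\br)}\kappa_Ly_L(r_L)\psi_{r_L}(L(n)),
\end{equation}
and let $\PP(n)$ be proportional to $R_\cL(n)\Phi(n)^2$.

The profiles vanish near $0$, so only sets $S(\br)$ of bounded size occur. Thus $\Phi=\sum_SR_S\Phi_S$ has $(\log x)^{O(1)}$ terms, each $\Phi_S$ being a divisor sum of level $4\tau$ with $x^\delta$-smooth divisors. We may therefore apply Lemma \ref{model} term by term. By orthogonality,
\[
\sum_nR_\cL(n)\Phi(n)^2=x\sum_\br\mathfrak m(\br)+O(x(\log x)^{-A}),
\]
where
\[
\mathfrak m(\br)=\chi(t(\br))^2D(\cL\cup S(\br))\prod_{L\in S(\br)}\frac{\kappa_L^2y_L(r_L)^2}{\varphi(r_L)} .
\]
Here $\sum\mathfrak m(\br)\ge D(\cL)\gg(\log x)^{-|\cL|}$. Let $\PP^*$ and $\EE^*$ refer to a random $\br$ with law proportional to $\mathfrak m$. For $T\subset\cF$ put
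\[
D_T(\br)=\frac{D(\cL\cup S(\br)\cup T)}{D(\cL\cup S(\br))}\ \text{ if }S(\br)\cap T=\emptyset,\qquad D_T(\br)=0\ \text{ otherwise}.
\]

Let $|T|\le2$, and suppose that $L(n)$ is prime for $L\in T$. Then we can carry out the summation over $r_L$, $L\in T$, in \eqref{Phi}. What remains is the sum \eqref{Phi} restricted to $S(\br)\cap T=\emptyset$, with an extra factor $A_T(\br)$. By the properties of $\chi$,
\begin{equation}\label{AT}
|A_T(\br)|\le\prod_{L\in T}(1+|\kappa_L|),\qquad A_T(\br)=\prod_{L\in T}(1+\kappa_L)\ \text{ if }t(\br)\le\tau .
\end{equation}
Lemma \ref{model} and orthogonality now give, for distinct $L,L'\in\cF$,
\begin{align}
\PP(L(n)\text{ prime})&=\varrho\,\EE^*\big(A_{\{L\}}^2D_{\{L\}}\big)+O((\log x)^{-A}),\label{one}\\
\PP(L(n),L'(n)\text{ prime})&\le\varrho\,M\nu\;\EE^*\big(A_{\{L,L'\}}^2D_{\{L,L'\}}\big)+O((\log x)^{-A}).\label{two}
\end{align}
For \eqref{two} we first make the above substitution, and then majorize the primality of $L'(n)$ by $R_{\{L'\}}(n)\nu(L'(n))$. The resulting levels are $0.51+8\tau<0.52$ for the smooth part and $1/2-\tau$ for the other.

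Replacing $r_L$ by $1$ does not decrease $\chi(t(\br))$. Hence for any $h\ge0$ with $h(1)=0$,
\[
\EE^*h(r_L)\le\kappa_L^2\,\EE^*D_{\{L\}}\sum_r\frac{y_L(r)^2h(r)}{\varphi(r)} .
\]
By \eqref{ysum} and Lemma \ref{gal} it follows that
\begin{align}
\PP^*(r_L>1)&\le\lambda_L\int g_L^2+o(1)\qquad(L\in\cL),\label{exc}\\
\tau\,\PP^*(t(\br)>\tau)\le\EE^*t(\br)&\le\sum_{L\in\cL}\lambda_Lc(g_L)+4B\kappa^2c(g)+o(1).\label{tail}
\end{align}

\medskip\noindent\emph{Proof of Proposition \ref{pr2}.}
Let $\epsilon$ be a small absolute constant, and put $\lambda=\ell/\epsilon$. Choose profiles $g,g_1,g_2,\dots$ with
\[
\lambda\sum_{i\ge1}c(g_i)+4Bc(g)<\frac{\epsilon\tau}{20B},
\]
and then a non-decreasing sequence $k_i\ge2+2\lambda\epsilon^{-1}\int g_i^2$. The hypotheses on $Q$ and $a$ ensure that $D(\cL)>0$. For $L\in\cL_i$ take $g_L=g_i$ and $\lambda_L=\lambda/|\cL_i|$. For $L\notin\cL$ take $\kappa_L=-1$. By \eqref{exc} and \eqref{tail} we have $\PP^*(r_L>1)\le\epsilon$ for $L\in\cL$, and $\PP^*(t(\br)>\tau)\le\epsilon/(20B)$.

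For $L\notin\cL$ we have $|A_{\{L\}}|\le2$, and $A_{\{L\}}=0$ if $t(\br)\le\tau$. By \eqref{one} and Lemma \ref{gal}, the expected number of primes among these forms is at most $(16B+o(1))\epsilon/(20B)<\epsilon$.

Let $X$ be the number of prime values in the block $\cL_i$. For $L\in\cL$ we have $(1+\kappa_L)^2\sim\lambda_LU$, and $D_{\{L\}}=1$ if $r_L=1$. Thus \eqref{AT}--\eqref{two} and Lemma \ref{maj} give
\[
(1-3\epsilon)\lambda\le\EE X\le2\lambda,\qquad\EE X(X-1)\le(4-\eta_0)\lambda^2+o(1).
\]
By Cauchy's inequality, the event \eqref{event} has probability at least
\[
\frac{(\EE X-\ell)^2}{\EE X^2}-\epsilon\ge\frac{(1-4\epsilon)^2}{4-\eta_0+3\epsilon}-\epsilon .
\]
For small $\epsilon$ this is an absolute constant greater than $1/4$. \hfill$\blacksquare$

\medskip\noindent\emph{Proof of Proposition \ref{pr1}.}
Take $\cL=\emptyset$ and $Q=B=1$. Put $\kappa_L=\sqrt{\mu(u/\log x)}-1$ for $L=n+u$ with $0<u\le\log x$, and $\kappa_L=0$ otherwise. Let $L\ne L'$ run over the forms $n+u$ with $u/\log x\in I$. If $t(\br)\le\tau$, then \eqref{AT} and Lemma \ref{gal}, used once and twice respectively, give
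\[
\sum_LA_{\{L\}}^2D_{\{L\}}=(\mu(I)+o(1))U,\qquad\sum_{L,L'}A_{\{L,L'\}}^2D_{\{L,L'\}}=(\mu(I)^2+o(1))U^2 .
\]
For all $\br$ these sums are $O_\mu(U)$ and $O_\mu(U^2)$. By \eqref{tail} we can choose $g$ so that $\PP^*(t(\br)>\tau)$ is as small as we wish in terms of $\mu$. Then \eqref{one} and \eqref{two} yield \eqref{mom}.

Since $\sum\mathfrak m(\br)\ge1$, it remains to show that $\sum_n\Phi(n)^4\ll x$. By Lemma \ref{model}, up to a negligible error this sum is
\[
x\sum_{S_1,\dots,S_4}D(S)\,M(\Phi_{S_1}\Phi_{S_2}\Phi_{S_3}\Phi_{S_4}),\qquad S=S_1\cup\dots\cup S_4 .
\]
Repeated use of Lemma \ref{gal} gives $\sum_{|S|=k}D(S)\ll U^k$ for each fixed $k$. So it suffices to prove
\begin{equation}\label{four}
M(\Phi_{S_1}\Phi_{S_2}\Phi_{S_3}\Phi_{S_4})\ll U^{-|S|}.
\end{equation}

The function $\chi(\sum t_L)\prod g(t_L)$ is smooth and compactly supported. By Fourier inversion it is an integral of $\prod e^{-(1+i\xi_L)t_L}$ against a rapidly decreasing function of $\xi$. Insert this in each $\Phi_{S_i}$. The sums over the $r_L$ converge absolutely and separate. A form lying in $j$ of the four sets contributes $O(U^{-j})$ times
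\begin{equation}\label{euler}
\prod_{p>z}\Big(1+\sum_{\emptyset\ne J\subset\{1,\dots,j\}}M(\psi_p^{|J|})\,p^{-s_J}\Big),\qquad s_J=\sum_{k\in J}\frac{1+i\xi_k}{\log x}.
\end{equation}
Here $M\psi_p=0$, and $M(\psi_p^k)=(-1)^k/p+O(p^{-2})$ for $k\ge2$. Using $|p^{-s_J}-1|\le\min(2,|s_J|\log p)$ for $p\le x$, we find
\[
\sum_{p>z}p^{-1-s_J}=\log U+O(\log(2+|\xi|)).
\]
As $\sum_{|J|\ge2}(-1)^{|J|}=j-1$, the product \eqref{euler} is $\ll U^{j-1}(2+|\xi|)^{O(1)}$. So each form of $S$ contributes $\ll U^{-1}(2+|\xi|)^{O(1)}$, and integration over $\xi$ gives \eqref{four}. \hfill$\blacksquare$

\end{document}
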